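\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Remark}[equation]{Remark}

\DeclareMathOperator{\PSO}{PSO}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GO}{GO}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\title{The stable rationality of projective orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

Let $q$ be a quadratic form of even dimension over a field of characteristic not $2$, and let $\PSO(q)$ be its group of proper projective similitudes. Merkurjev proved that $\PSO(q)$ is not stably rational if $q$ has non-trivial discriminant and its even Clifford algebra has index at least $4$. For non-trivial discriminant we give a necessary and sufficient condition for stable rationality when the index is $2$, and more generally when $q$ has a leading Pfister form over the discriminant field. This covers every form of non-trivial discriminant over a number field. Over $\Q$ we decide the question for all forms. For example, the projective orthogonal group of $x_1^2+\dots+x_6^2+3x_7^2+11x_8^2$ is not stably rational over $\Q$.

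\section{Introduction}

Let $k$ be an infinite field of characteristic not $2$ and let $q$ be a non-degenerate quadratic form over $k$ of even dimension at least $4$. The \textit{projective orthogonal group} $\PSO(q)$ is the quotient of the group $\GO^+(q)$ of proper similitudes by the scalars. It is an adjoint group of type $D$.

A $k$-variety is \textit{stably rational} if its product with some affine space is $k$-rational. It is \textit{retract rational} if some dense open subset is a retract of an open subset of an affine space. A connected linear group $G$ is \textit{$R$-trivial} if its group $G(F)/R$ of $R$-equivalence classes is trivial for every extension $F/k$. For reductive groups, each of these three properties implies the next (see $\S 5$ of \cite{G2}).

Platonov conjectured that all adjoint semisimple groups are rational (see $\S 7.2$ of \cite{PR}). Merkurjev \cite{M} disproved this. In particular, he showed that $\PSO(q)$ is not $R$-trivial if the discriminant of $q$ is non-trivial and the even Clifford algebra $C_0(q)$ has index at least $4$. Becher and Rasson \cite{BR} recently sharpened his construction under the same hypotheses. Other examples of non-rational adjoint groups appear in \cite{G1,BMT,Bh,AB}. In the positive direction, $\PSO(q)$ is stably rational if $q$ is the product of a Pfister form and a form of odd dimension \cite{M}. Archita and Becher \cite{AB} obtained $R$-triviality for sums of two such products whose Pfister factors have different dimensions.

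Over a number field the index of $C_0(q)$ is at most $2$. So Merkurjev's obstruction never applies to a quadratic form over such a field, although it does apply to some involutions on non-split algebras. Moreover $\PSO(q)(F)/R=1$ whenever $F$ is a number field (see \cite{KP}). We know of no earlier example of a quadratic form over a number field for which $\PSO(q)$ is not stably rational. Theorem \ref{main} gives a criterion that applies in index at most $2$ over any field, and Theorem \ref{numberfields} makes it explicit over number fields.

Let $d$ be the signed discriminant of $q$. If $d$ is not a square then put $K=k(\sqrt d)$, which is the centre of $C_0(q)$. Let $I^nK$ be the $n$th power of the fundamental ideal of the Witt ring $W(K)$, so that $q_K\in I^2K$. The form $q_K$ is \textit{good} if $q_K\equiv\pi \pmod{I^{n+1}K}$ for some $n$ and some anisotropic $n$-fold Pfister form $\pi$ over $K$. Then $n\geq 2$, and $\pi$ is unique. It is called the \textit{leading form} of $q_K$.

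\begin{thm}\label{main}
Assume that $d$ is not a square and that $q_K$ is good with leading form $\pi$. The following are equivalent.
\begin{enumerate}[label=(\roman*),nosep]
\item $\PSO(q)$ is stably rational.
\item $\PSO(q)$ is retract rational.
\item $\PSO(q)$ is $R$-trivial.
\item $q_K$ is a multiple of $\pi$ in $W(K)$.
\end{enumerate}
\end{thm}

If $C_0(q)$ has index $2$ then $q_K$ is good, because the Clifford invariant is injective on $I^2K/I^3K$. Its leading form is the norm form of the quaternion algebra that is Brauer equivalent to $C_0(q)$. Hence Theorem \ref{main} and Theorem 2 of \cite{M} together decide stable rationality, over every field $k$ as above, whenever $d$ is not a square and $C_0(q)$ is not split.

Now let $k$ be a number field. If $d$ is not a square, let $\Lambda(q)$ be the set of integers $n$ such that the signature of $q_K$ at some real place of $K$ is an odd multiple of $2^n$, together with the integer $2$ if $C_0(q)$ is not split.

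\begin{thm}\label{numberfields}
Let $k$ be a number field.
\begin{enumerate}[label=(\roman*),nosep]
\item Assume that $d$ is not a square. If $|\Lambda(q)|\leq 1$ then $\PSO(q)$ is stably rational. Otherwise it is not $R$-trivial.
\item If $d$ is a square and $k$ has at most one real place then $\PSO(q)$ is stably rational.
\item The groups $\PSO(q)$ over $k$ are all stably rational if and only if $k$ is totally imaginary.
\end{enumerate}
In particular, over $\Q$ the group $\PSO(q)$ fails to be stably rational if and only if $d$ is not a square, $C_0(q)$ is not split and the signature of $q$ is a non-zero multiple of $8$.
\end{thm}

Table \ref{examples} illustrates Theorem \ref{numberfields}. Two cases lie outside our results: forms $q_K\in I^3K$ that are neither hyperbolic nor good (there are none over a number field), and general forms of trivial discriminant over fields other than those in (ii).

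\begin{table}[ht]\centering
\caption{Some forms $q=\qf{1,1,1,1,1,1,a,b}$ over $\Q$}\label{examples}
\vspace{2mm}
\begin{tabular}{|c|c|c|c|c|}\hline
$(a,b)$ & $d$ & signature & $\Lambda(q)$ & $\PSO(q)$ stably rational \\ \hline\hline
$(3,3)$ & $1$ & $8$ & -- & yes \\ \hline
$(1,3)$ & $3$ & $8$ & $\{3\}$ & yes \\ \hline
$(-3,-11)$ & $33$ & $4$ & $\{2\}$ & yes \\ \hline
$(3,11)$ & $33$ & $8$ & $\{2,3\}$ & no \\ \hline
\end{tabular}
\end{table}

The main step is Proposition \ref{failure}. It shows that the Elman--Lam norm principle for one Pfister form and a quadratic extension \cite{EL} fails, after a field extension, for every pair of Pfister forms of dimension at least $4$ neither of which divides the other over $K$. The analogue for two binary forms concerns norms from triquadratic extensions. It goes back to Shapiro, Tignol and Wadsworth \cite{STW}, was applied to adjoint groups by Gille \cite{G1}, and was established for arbitrary triquadratic extensions by Sivatski (see $\S 1$ of \cite{BR}). To handle larger Pfister forms we use Karpenko's theorem on the incompressibility of products.

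\section{Preliminaries}

In $\S\ref{forms}$ we collect the facts about quadratic forms that we need. In $\S\ref{quadrics}$ we state three theorems on isotropy over function fields. In $\S\ref{similitudes}$ we recall Merkurjev's description of $R$-equivalence and give a sufficient condition for stable rationality.

\subsection{Quadratic forms}\label{forms}

Let $F$ be an extension of $k$. For forms $\varphi$ and $\psi$ over $F$, we write $\psi\subset\varphi$ if $\psi$ is isometric to a subform of $\varphi$. We write $D_F(\varphi)$ for the set of non-zero values of $\varphi$, and $G_F(\varphi)$ for its group of similarity factors. If $\dim\psi\geq 3$ then $F(\psi)$ is the function field of the projective quadric $\psi=0$. The field $F$ is algebraically closed in $F(\psi)$, and $F(\psi)/F$ is purely transcendental if $\psi$ is isotropic.

We put $\pf{a_1,\dots,a_n}=\qf{1,-a_1}\otimes\dots\otimes\qf{1,-a_n}$. The pure part $\pi'$ of a Pfister form $\pi$ is defined by $\pi\cong\qf1\perp\pi'$. If $d$ is not a square in $F$ then $FK$ denotes $F(\sqrt d)$. The following facts can be found in \cite{L} and \cite{EKM}.

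\begin{enumerate}[label=(F\arabic*)]
\item A Pfister form $\pi$ is anisotropic or hyperbolic, and $D_F(\pi)=G_F(\pi)$.
\item (Arason--Pfister) A form in $I^nF$ whose anisotropic part has dimension less than $2^n$ is hyperbolic.
\item (Cassels--Pfister) If a non-zero anisotropic form $\varphi$ is hyperbolic over $F(\psi)$ then $ab\psi\subset\varphi$ for all $a\in D_F(\varphi)$ and $b\in D_F(\psi)$. So $\psi\subset\varphi$ if the two forms have a common non-zero value.
\item An anisotropic form $\varphi$ that is hyperbolic over $F(\varphi)$ is similar to a Pfister form.
\item (Scharlau) If $L/F$ is finite then $N_{L/F}\big(G_L(\varphi)\big)\subseteq G_F(\varphi)$.
\item The kernel of $W(F)\to W(FK)$ is $\pf d W(F)$. An anisotropic form over $F$ that is isotropic over $FK$ contains $a\pf d$ for some $a\in F^\times$. For any $\varphi$ over $F$, the anisotropic part of $\varphi_{FK}$ is defined over $F$.
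\item Let $s\colon K\to k$ be a linear map with kernel $k$. The transfer $s_*\colon W(K)\to W(k)$ vanishes on the image of $W(k)$ and maps $I^nK$ into $I^nk$.
\end{enumerate}

\begin{Lemma}\label{double}
Let $\tau$ and $\rho\cong\tau\perp\nu$ be anisotropic Pfister forms over $F$, and let $b\in D_F(\nu)$. Then $\tau\perp b\tau\subset\rho$.
\end{Lemma}
\begin{proof}
We may assume that $\dim\tau\geq2$. Over its own function field $\tau\perp b\tau$ is hyperbolic. The subform $\tau\perp\qf b$ has more than half the dimension, so it is isotropic there. Hence $\rho$ is hyperbolic over that field and (F3) applies.
\end{proof}

\begin{Lemma}\label{descend}
Assume that $d$ is not a square in $F$. Let $\pi$ and $\sigma$ be Pfister forms over $F$ with $\pi\subset\sigma$ and $\pi'\perp\qf d\subset\sigma$. Then $F^\times\cap D_{FK}(\pi)\subseteq D_F(\sigma)$.
\end{Lemma}
\begin{proof}
Let $f\in F^\times\cap D_{FK}(\pi)$. By (F1) it suffices to show that $\sigma\perp-f\sigma$ is isotropic. This is clear if the Pfister form $\pi\perp-f\pi$ is isotropic. Otherwise $\pi\perp-f\pi$ contains $\qf{1,-d}$, by (F6) and (F1). Then $\pi'\perp-f\pi$ represents $-d$. So the subform $\pi'\perp\qf d\perp-f\pi$ of $\sigma\perp-f\sigma$ is isotropic.
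\end{proof}

\subsection{Function fields of quadrics}\label{quadrics}

\begin{Theorem}[\textbf{Hoffmann}, \cite{H}]\label{separation}
If $\varphi$ is anisotropic over $F$ and $\dim\varphi\leq 2^r<\dim\psi$ for some $r$, then $\varphi$ is anisotropic over $F(\psi)$.
\end{Theorem}

\begin{Theorem}[\textbf{Amer, Brumer}, \textit{see $\S 17$ of \cite{EKM}}]\label{amer}
Two possibly degenerate quadratic forms $Q_1$ and $Q_2$ on the same $F$-vector space have a common non-trivial zero if and only if $Q_1-tQ_2$ is isotropic over $F(t)$.
\end{Theorem}

\begin{Theorem}[\textbf{Karpenko, Merkurjev}, \cite{KM,K}]\label{incompressible}
Let $\alpha_1$ and $\alpha_2$ be forms over $F$ of dimension at least $3$, with projective quadrics $X_1$ and $X_2$. Assume that $\alpha_1$ is anisotropic over $F(X_2)$, that $\alpha_2$ is anisotropic over $F(X_1)$, and that both forms have Witt index $1$ over $F(X_1\times X_2)$. Then every rational map $X_1\times X_2\dashrightarrow X_1\times X_2$ is dominant.
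\end{Theorem}

This statement combines two results. An anisotropic quadric with first Witt index $1$ is $2$-incompressible (\cite{KM}, see also $\S 90$ of \cite{EKM}). A product $X\times Y$ of projective homogeneous varieties is $2$-incompressible if and only if $X_{F(Y)}$ and $Y_{F(X)}$ are \cite{K}. Every rational self-map of a $2$-incompressible variety is dominant.

The next lemma is a version of the method used in \cite{H} to embed forms in anisotropic Pfister forms.

\begin{Lemma}\label{embed}
Let $\sigma\cong\psi\perp\nu$ be an anisotropic $r$-fold Pfister form over $F$, where $0<\dim\psi<2^{r-1}$. Let $a\in F^\times$ be such that $\psi\perp\qf a$ is anisotropic, and put $F'=F(\nu\perp\qf{-a})$. Then $\sigma$ is anisotropic over $F'$ and contains $\psi\perp\qf a$ there. Every anisotropic form over $F$ of dimension at most $2^{r-1}$ remains anisotropic over $F'$.
\end{Lemma}
\begin{proof}
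If $\sigma$ is hyperbolic over $F'$ then $\nu\perp\qf{-a}\subset\sigma$ by (F3). Cancelling $\nu$ gives $-a\in D_F(\psi)$, a contradiction. Over $F'$ the form $\nu$ represents $a$, which gives the embedding. The last assertion is Theorem \ref{separation}.
\end{proof}

\subsection{Similitudes}\label{similitudes}

Let $\Hyp_F(q)$ be the subgroup of $F^\times$ generated by the groups $N_{L/F}(L^\times)$, where $L/F$ runs over the finite extensions for which $q_L$ is hyperbolic.

\begin{Theorem}[\textbf{Merkurjev}, \textit{Theorem 1 of \cite{M}}]\label{merkurjev}
For every extension $F/k$ we have $$\PSO(q)(F)/R\cong G_F(q)/F^{\times2}\Hyp_F(q).$$
\end{Theorem}

The forms in the next proposition are those treated by Archita and Becher \cite{AB}. We include a proof for completeness, using the fibre product method of \cite{M}.

\begin{Proposition}\label{two}
Assume that $q=\theta_1\pi_1+\theta_2\pi_2$ in $W(k)$, where each $\theta_i$ has odd dimension, each $\pi_i$ is a possibly hyperbolic $n_i$-fold Pfister form and $1\leq n_1<n_2$. Then $\PSO(q)$ is stably rational.
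\end{Proposition}
\begin{proof}
We claim that $G_F(q)=D_F(\pi_1)\cap D_F(\pi_2)$ for all $F/k$. One inclusion follows from (F1). Conversely, let $\pf\lambda q=0$. Since $\theta_1\equiv1\pmod{IF}$, we have $\pf\lambda\pi_1\in I^{n_1+2}F$, and so $\pf\lambda\pi_1=0$ by (F2). Then $\pf\lambda\theta_2\pi_2=0$, and the same argument gives $\pf\lambda\pi_2=0$.

Let $Y$ be the variety $\pi_1(x)=\pi_2(y)\neq0$. It is open in an isotropic quadric cone, so it is rational. Let $P$ be the fibre product of $Y$ and $\GO^+(q)$ over $\mathbb G_m$, taken with respect to $\pi_1(x)$ and the multiplier. Both projections from $P$ are smooth with geometrically integral fibres. By the claim, both generic fibres have rational points. Here we use that every similarity factor is the multiplier of a proper similitude, as one sees by composing with a reflection.

The generic fibre over $Y$ is therefore isomorphic to $\SO(q)$, which is rational by the Cayley transform. The generic fibre over $\GO^+(q)$ is a product of two smooth affine quadrics with rational points, so it is also rational. Hence $\GO^+(q)$ is stably rational. Finally, $\GO^+(q)$ is birational to $\PSO(q)\times\mathbb G_m$ by Hilbert's Theorem 90.
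\end{proof}

\section{Proof of Theorem \ref{main}}

Throughout this section $d$ is not a square in $k$. We have (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) in general. The remaining implications are proved in four steps.
\begin{itemize}[nosep]
\item Step (A): we descend the leading form to $k$ and prove (iv) $\Rightarrow$ (i).
\item Step (B): assuming that (iv) fails, we extend $k$ until $q_K$ is a sum of two scaled Pfister forms, neither of which divides the other.
\item Step (C): from two such Pfister forms we construct an anisotropic pencil.
\item Step (D): we use the pencil to find a non-trivial $R$-equivalence class.
\end{itemize}

\medskip\textbf{\underline{STEP (A)}:}

Let $\widetilde\pi$ be the leading form of $q_K$, and let $2^n$ be its dimension.

\begin{Lemma}
There is a Pfister form $\pi$ over $k$ with $\pi_K\cong\widetilde\pi$.
\end{Lemma}
\begin{proof}
By (F7) we have $s_*(\widetilde\pi)=s_*(\widetilde\pi-q_K)\in I^{n+1}k$. The form $s_*(\widetilde\pi)$ has dimension $2^{n+1}$, and it is isotropic because $\widetilde\pi$ represents $1$. So it is hyperbolic by (F2).

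Let $\tau$ be a Pfister form over $k$ of largest dimension such that $\tau_K\subset\widetilde\pi$, and write $\widetilde\pi\cong\tau_K\perp\nu$. Then $s_*(\nu)$ is hyperbolic. If $\nu\neq0$ then the anisotropic form $\nu$ represents some $b\in k^\times$, and Lemma \ref{double} contradicts the choice of $\tau$.
\end{proof}

From now on $\pi$ denotes this form over $k$. We claim that every form $\varphi$ over $k$ that is hyperbolic over $K(\pi)$ lies in $\pf dW(k)+\pi W(k)$. By (F6), the anisotropic part of $\varphi_K$ is $\theta_K$ for some form $\theta$ over $k$. If $\theta=0$ then the claim follows from (F6). Otherwise take $c\in D_k(\theta)$. Then $c\pi_K\subset\theta_K$ by (F3), so we may replace $\varphi$ by $\varphi\perp-c\pi$ and use induction on $\dim\theta$.

It follows that (iv) holds if and only if $q$ is hyperbolic over $K(\pi)$, and that in this case $q=\theta_1\pf d+\theta_2\pi$ in $W(k)$. The dimension of $\theta_1$ is odd since $q\notin I^2k$, and that of $\theta_2$ is odd since $q_K\notin I^{n+1}K$. So (iv) implies (i) by Proposition \ref{two}.

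\medskip\textbf{\underline{STEP (B)}:}

\begin{Proposition}\label{reduction}
Assume that $q$ is not hyperbolic over $K(\pi)$. Then there exist an extension $E/k$ in which $d$ is not a square, an element $c\in E^\times$ and an $m$-fold Pfister form $\rho$ over $E$ with $m>n$, such that
\begin{enumerate}[label=(\alph*),nosep]
\item $q=\pi+c\rho$ in $W(EK)$, and
\item $\rho$ is anisotropic over $EK(\pi)$ and $\pi$ is anisotropic over $EK(\rho)$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Call an extension $E/k$ \textit{admissible} if $d$ is not a square in $E$, $\pi$ is anisotropic over $EK$ and $q$ is not hyperbolic over $EK(\pi)$. The field $k$ is admissible. By Theorem \ref{separation}, the first two conditions are preserved on passing to the function field of any form of dimension greater than $2^n$.

Choose an admissible $E$ for which the anisotropic part of $(q\perp-\pi)_{EK}$ has least dimension. By (F6) this anisotropic part is $\theta_{EK}$ for some $\theta$ over $E$. Put $M=EK(\pi)$. Then $\theta_M$ is not hyperbolic. Since $\theta_{EK}\in I^{n+1}(EK)$, we have $\dim\theta\geq2^{n+1}$.

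The field $E(\theta)$ is not admissible, by minimality. So $\theta$ is hyperbolic over $M(\theta)$. Hence $M(\theta)/M$ is not purely transcendental, and $\theta_M$ is anisotropic. Choose $c\in D_E(\theta)$ and put $\eta=c\theta$. By (F4) and (F1), $\eta_M$ is an anisotropic $m$-fold Pfister form for some $m>n$.

We now enlarge $E$ repeatedly, each time by the function field of a form of dimension greater than $2^n$ that is isotropic over $M$. We keep the names $E$ and $M=EK(\pi)$. Each step replaces $M$ by a purely transcendental extension, so $E$ stays admissible and $\eta_M$ stays anisotropic.

Suppose that $\tau\subset\eta$ is a Pfister form over $E$ of dimension less than $2^m$. Initially we take $\tau=\qf1$. Let $b\in E^\times$ be a value of the complement of $\tau$ and put $\tau^+=\tau\perp b\tau$. Then $\tau^+_M\subset\eta_M$ by Lemma \ref{double}. We try to embed $\tau^+$ in $\eta$ one diagonal entry at a time, starting from $\tau$. Suppose that over $E$ we have
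$$\eta\cong\psi\perp\nu,\qquad \psi\perp\qf a\subset\tau^+,\qquad \dim\psi\leq2^m-2^n.$$
The form $\nu\perp\qf{-a}$ has dimension greater than $2^n$, and it is isotropic over $M$ by cancellation. So we may pass to its function field, over which $\psi\perp\qf a\subset\eta$.

Since $2^{m-1}\leq2^m-2^n$, this procedure embeds all of $\tau^+$ whenever $\dim\tau^+<2^m$, and we then repeat it with $\tau^+$ in place of $\tau$. In the last round $\rho:=\tau^+$ has dimension $2^m$, and we obtain a common subform of $\rho$ and $\eta$ of dimension $2^m-2^n+1$. The anisotropic part of $\eta\perp-\rho$ then has dimension at most $2(2^n-1)$. Over $EK$ this form lies in $I^{n+1}$, so $\eta_{EK}\cong\rho_{EK}$ by (F2).

This proves (a) and shows that $\rho$ is anisotropic over $M$. Finally, $\pi$ is anisotropic over $EK(\rho)$ by Theorem \ref{separation}.
\end{proof}

\medskip\textbf{\underline{STEP (C)}:}

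In Propositions \ref{pencil} and \ref{failure}, let $\pi_1$ and $\pi_2$ be Pfister forms over $k$ of dimension at least $4$ such that
\begin{equation}\label{independent}
\pi_1\text{ is anisotropic over }K(\pi_2)\quad\text{and}\quad\pi_2\text{ is anisotropic over }K(\pi_1).
\end{equation}
Put $\varphi_i=\pi_i'\perp\qf d$ for $i=1,2$. Then $(\varphi_i)_K\cong(\pi_i)_K$. So the four forms $\pi_i$ and $\varphi_i$ are anisotropic over $k$.

\begin{Proposition}\label{pencil}
There exist an extension $E/k$ in which $d$ is not a square and an anisotropic Pfister form $\sigma$ over $E$ such that
\begin{enumerate}[label=(\alph*),nosep]
\item for $i=1,2$ we have $\varphi_i\subset\sigma$ and $\sigma\cong\pi_i\perp\nu_i$ for some form $\nu_i$, and
\item the form $\nu_1\perp-t\nu_2\perp(1-t)\pf d$ is anisotropic over $E(t)$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Choose $r$ with $2^{r-1}\geq\dim\pi_i$ for $i=1,2$. The form $\sigma=\pf{x_1,\dots,x_r}$ is anisotropic over the rational function field $k(x_1,\dots,x_r)$. We apply Lemma \ref{embed} repeatedly to embed $\pi_1$ in $\sigma$, one diagonal entry at a time starting from $\qf1$, and then do the same for $\pi_2$. The last assertion of that lemma ensures that its hypothesis holds at every stage. We obtain a field $E_0$ over which $\sigma$ is anisotropic and $\sigma\cong\pi_i\perp\nu_i$ for $i=1,2$.

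Put $\alpha_i=\nu_i\perp\qf{1,-d}$, let $X_i$ be its projective quadric over $E_0$ and let $E=E_0(X_1\times X_2)$. We have $\sigma\cong\pi_i'\perp(\nu_i\perp\qf1)$. So passing to the function field of $\alpha_i$ is the step of Lemma \ref{embed} with $\psi=\pi_i'$ and $a=d$. Hence $\sigma$ is anisotropic over $E$ and contains both $\varphi_i$ there. This proves (a). Also $d$ is not a square in $E$, since $k$ is algebraically closed in $E$.

We next check the hypotheses of Theorem \ref{incompressible}. In the Witt ring we have $\alpha_i=\sigma-\varphi_i$. So over $E$ the form $\alpha_i$ is Witt equivalent to the complement of $\varphi_i$ in $\sigma$, which is anisotropic of dimension $\dim\alpha_i-2$. Thus $\alpha_i$ has Witt index $1$ over $E$.

By symmetry, it remains to show that $\alpha_1$ is anisotropic over $E_0(\alpha_2)$. Consider the field $k(\varphi_1)$, which is contained in $K(\pi_1)$. By (\ref{independent}), both $\pi_2$ and $\varphi_2$ are anisotropic over $k(\varphi_1)$. So is $\pi_1$. Indeed, otherwise $\varphi_1$ would be similar to $\pi_1$ by (F3), whereas these even-dimensional forms have determinants $d$ and $1$.

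We may therefore carry out the construction of $E_0(\alpha_2)$ with $k(\varphi_1)$ as the base field, since it uses only the anisotropy of $\pi_1$, $\pi_2$ and $\varphi_2$. It follows that $\sigma$ is anisotropic over $E_0(\alpha_2)(\varphi_1)$. Hence $\varphi_1$ is not a subform of $\sigma$ over $E_0(\alpha_2)$. So $\nu_1\perp\qf1$ does not represent $d$ over that field, and $\alpha_1$ is anisotropic there.

Now suppose that (b) fails. By Theorem \ref{amer}, the equations
$$\nu_1(u)+z_1^2-dz_2^2=0,\qquad \nu_2(v)+z_1^2-dz_2^2=0$$
have a non-trivial solution $(u,v,z)$ over $E$. We have $z\neq0$ because $\nu_1$ and $\nu_2$ are anisotropic. Then $\big([u:z],[v:z]\big)$ is an $E$-point of the closed subset
$$Z=\big\{\big([u:y],[v:z]\big)\in X_1\times X_2 \;\big|\; y_1z_2=y_2z_1\big\}.$$
Since neither quadric lies in a hyperplane, $Z\neq X_1\times X_2$. But $E$ is the function field of $X_1\times X_2$. So this point defines a rational self-map of $X_1\times X_2$ that is not dominant, contradicting Theorem \ref{incompressible}.
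\end{proof}

\medskip\textbf{\underline{STEP (D)}:}

\begin{Proposition}\label{failure}
There exist an extension $F/k$ in which $d$ is not a square and an element $w\in(FK)^\times$ such that
$$N_{FK/F}(w)\in D_F(\pi_1)\cap D_F(\pi_2)\quad\text{and}\quad w\notin F^\times\cdot\big(D_{FK}(\pi_1)\cap D_{FK}(\pi_2)\big).$$
\end{Proposition}
\begin{proof}
Take $E$ and $\sigma$ as in Proposition \ref{pencil}. Over $E(t)$ put
$$\chi=\pi_1'\perp-t\pi_2'\perp\qf{-t(1-t)},\qquad \psi=\chi\perp\qf{d(1-t)},$$
and let $F=E(t)(\psi)$. Since $\qf{1,-t}\cong(1-t)\qf{1,-t}$, we have
\begin{equation}\label{isometries}
\pi_1\perp-t\pi_2\cong\chi\perp\qf{1-t},\qquad
\sigma\perp-t\sigma\cong\chi\perp\qf{1-t}\perp\nu_1\perp-t\nu_2.
\end{equation}

We first show that $t\notin D_F(\sigma)$. Otherwise $\sigma\perp-t\sigma$ is hyperbolic over $F$. This form is anisotropic over $E(t)$ and it shares the subform $\chi$ with $\psi$. So $\psi\subset\sigma\perp-t\sigma$ over $E(t)$ by (F3). Cancelling $\chi$ in (\ref{isometries}), we find that $\qf{1-t}\perp\nu_1\perp-t\nu_2$ represents $d(1-t)$. This contradicts Proposition \ref{pencil}(b).

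Over $FK$ the isotropic form $\psi$ is isometric to $\pi_1\perp-t\pi_2$. So there is an element $w\in D_{FK}(\pi_1)$ with $w/t\in D_{FK}(\pi_2)$. By (F1) and (F5), the norm of $w$ lies in $D_F(\pi_1)$ and the norm of $w/t$ lies in $D_F(\pi_2)$. These norms differ by the square $t^2$, which proves the first assertion.

Suppose that $w=fu$ with $f\in F^\times$ and $u\in D_{FK}(\pi_1)\cap D_{FK}(\pi_2)$. Then $f\in D_{FK}(\pi_1)$ and $f/t\in D_{FK}(\pi_2)$. By Lemma \ref{descend} and Proposition \ref{pencil}(a), both $f$ and $f/t$ lie in the group $D_F(\sigma)$. Hence $t\in D_F(\sigma)$, a contradiction.
\end{proof}

We can now prove (iii) $\Rightarrow$ (iv). Assume that (iv) fails, so that $q$ is not hyperbolic over $K(\pi)$. Since $R$-triviality is preserved by field extensions, we may replace $k$ by the field given by Proposition \ref{reduction}. Then, by (F6),
$$q=\theta_0\pf d+\pi+c\rho\quad\text{in }W(k)$$
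for some form $\theta_0$, and the pair $(\pi_1,\pi_2)=(\pi,\rho)$ satisfies (\ref{independent}). Take $F$ and $w$ as in Proposition \ref{failure}. Put $\lambda=N_{FK/F}(w)$ and $U=D_{FK}(\pi)\cap D_{FK}(\rho)$. The element $\lambda$ is a value of each of $\pf d$, $\pi$ and $\rho$ over $F$. Hence $\lambda\in G_F(q)$.

Let $L/F$ be a finite extension over which $q$ is hyperbolic. Then $d$ is a square in $L$, so we may regard $L$ as an extension of $FK$. We have $\pi_L=-c\rho_L\in I^{n+1}L$. So $\pi_L$ is hyperbolic by (F2), and hence so is $\rho_L$. Thus $N_{L/FK}(L^\times)\subseteq U$ by (F5). This shows that $\Hyp_F(q)\subseteq N_{FK/F}(U)$.

Suppose that $\lambda\in F^{\times2}\Hyp_F(q)$. Then $w/(fu)$ has norm $1$ for some $f\in F^\times$ and $u\in U$. By Hilbert's Theorem 90 we have $w/(fu)=v^2/N_{FK/F}(v)$ for some $v\in(FK)^\times$. Since $v^2\in U$, this gives $w\in F^\times U$, contrary to the choice of $w$. Therefore $\PSO(q)(F)/R\neq1$ by Theorem \ref{merkurjev}, and (iii) fails. \qed

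\section{Proof of Theorem \ref{numberfields}}

We use two classical facts about a number field. A Witt class in $I^2$ is determined by its Clifford invariant and its signatures, and every Brauer class of order at most $2$ is the class of a quaternion algebra. Recall also that the signature of a class in $I^2\R$ is a multiple of $4$, and is a multiple of $8$ exactly when the Clifford invariant is trivial.

\begin{proof}
(i) The Clifford invariant of $q_K$ is the class of $C_0(q)$. If $\Lambda(q)$ is empty then $q_K$ is hyperbolic. So $q=\theta\pf d$ in $W(k)$ with $\dim\theta$ odd, and Proposition \ref{two} applies with $\pi_2$ hyperbolic.

Otherwise let $n=\min\Lambda(q)$. For each real place $v$ of $K$, choose $a_v\in K^\times$ that is negative at $v$ and positive at the other real places. Let $S$ be the set of real places at which the signature of $q_K$ is an odd multiple of $2^n$. We define an anisotropic $n$-fold Pfister form $\pi$ over $K$ as follows. If $n=2$ then $C_0(q)$ is not split, and we let $\pi$ be the norm form of the quaternion algebra in its Brauer class. If $n>2$ then $C_0(q)$ is split and $S$ is non-empty, and we let $\pi=\pf{-1,\dots,-1,\prod_{v\in S}a_v}$.

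In both cases $\pi$ has the same Clifford invariant as $q_K$. Its signature is $2^n$ at the places in $S$ and $0$ at the other real places. So $\sgn_v(q_K-\pi)=2^{n+1}m_v$ for some integers $m_v$. Comparing invariants gives
$$q_K=\pi+\sum_v m_v\cdot2^n\pf{a_v}\quad\text{in }W(K),$$
where the integer coefficients denote multiples in the Witt group. The sum lies in $I^{n+1}K$. Hence $q_K$ is good with leading form $\pi$.

If $\Lambda(q)=\{n\}$ then $m_v=0$ for $v\notin S$. For $v\in S$ we have $2^n\pf{a_v}=\pi\pf{a_v}$, since both classes lie in $I^3K$ and have the same signatures. So $q_K$ is a multiple of $\pi$. If $|\Lambda(q)|\geq2$ then there is a real place at which $q_K$ has non-zero signature and $\pi$ has signature $0$. So $q_K$ is not a multiple of $\pi$. Now (i) follows from Theorem \ref{main}.

(ii) Let $\pi_1$ be the $2$-fold Pfister form with the same Clifford invariant as $q$. The class $q-\pi_1$ is zero if $k$ has no real place. Otherwise it is determined by its signature, which is a multiple of $8$. So $q-\pi_1$ is either zero or an odd integer multiple of an $m$-fold Pfister form $\pf{-1,\dots,-1}$ with $m\geq3$. In each case Proposition \ref{two} applies.

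(iii) If $k$ is totally imaginary then $\Lambda(q)\subseteq\{2\}$ whenever $d$ is not a square, so (i) and (ii) give stable rationality. Conversely, let $v$ be a real place of $k$ and let $\mathfrak p$ be a finite place. By weak approximation, there is a $2$-fold Pfister form $\pi$ that is anisotropic at $\mathfrak p$ and hyperbolic at $v$. There is also a non-square $d\in k^\times$ that is a square at both places. Let $q=\pf d\perp\pi\perp\pf{-1,-1,-1}$. Both places split in $K$, so $\{2,3\}\subseteq\Lambda(q)$ and $\PSO(q)$ is not stably rational.

Finally, let $k=\Q$ and let $d$ be a non-square. Then $K$ is real exactly when the signature of $q$ is divisible by $4$, and in that case $q_K$ has this signature at both real places. So $|\Lambda(q)|\geq2$ if and only if $C_0(q)$ is not split and the signature is a non-zero multiple of $8$.
\end{proof}

\begin{Remark}
Let $q=\qf{1,1,1,1,1,1,3,11}$ over $\Q$. Then $K=\Q(\sqrt{33})$ and $$q_K=\pf{-1,-1,-1}-\pf{-1,3}.$$ The field $K$ embeds in $\Q_2$, over which the quaternion algebra $(-1,3)$ is not split. So $\Lambda(q)=\{2,3\}$, as stated in Table \ref{examples}. Over every completion of $\Q$ the group $\PSO(q)$ is stably rational, by Proposition \ref{two}.

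There is no example of smaller dimension over a number field. If $\dim q\leq6$ and $d$ is not a square then $\Lambda(q)\subseteq\{2\}$. If $\dim q\leq 6$ and $d$ is a square then $\PSO(q)$ is a product of adjoint groups of inner type $A$, and these are rational.
\end{Remark}

\begin{Remark}
Theorem \ref{main} also gives examples over a field of virtual cohomological dimension $1$. Let $k=\R(x)$ and $q=\qf{1,1,1,1,1,1,x,x(1+x^2)}$. Then $K=k(\sqrt{1+x^2})$, every ordering of $k$ extends to $K$, and $q_K=\pf{-1,-1,-1}-\pf{-1,x}$. An ordering with $x<0$ shows that $\pf{-1,x}$ is anisotropic over $K$, so it is the leading form of $q_K$. An ordering with $x>0$ shows that $q_K$ is not a multiple of it. Hence $\PSO(q)$ is not retract rational over $\R(x)$.
\end{Remark}

\end{document}
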